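\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\G}{\mathcal G}

\title{Supercritical branching processes with countably many types in the transient case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growth of supercritical Bienaym\'e-Galton-Watson processes with countably many types and an $R$-transient mean matrix, and more generally of Crump-Mode-Jagers processes having no Malthusian parameter. Under regularity conditions on the fertility at high ages, we give a necessary and sufficient condition for the population divided by its mean to converge in $L^1$. If this fertility is due to polynomially rare individuals, a new growth law appears. The population falls short of its mean by a product over all iterated logarithms of time, and no deterministic norming gives a non-zero limit, even in distribution. The role of the limit is taken by a random function invariant under $t\mapsto e^t$. As an application we find the precise growth of reinforced branching processes in the condensation phase, which was left open by Dereich, Mailler and M\"orters.
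\end{abstract}

\section{Introduction}

A supercritical Bienaym\'e-Galton-Watson (BGW) process with finitely many types and a finite primitive mean matrix grows in a regular way. After division by a suitable deterministic sequence, the generation size converges to a limit which is positive on survival. Under the $x\log x$ condition one can divide by the mean \cite{KS}, and otherwise by the Seneta-Heyde constants \cite{Se68,He,Ho}.

With countably many types, an irreducible mean matrix has a convergence parameter $R$ and is either $R$-positively recurrent, $R$-null recurrent or $R$-transient \cite{Se}. In the positively recurrent case the Kesten-Stigum theorem has been extended in \cite{Moy,AD}; see \cite{AH,BBC} for general type spaces. There is a parallel theory for Crump-Mode-Jagers (CMJ) processes having a Malthusian parameter \cite{Ne,Co}. Sagitov \cite{Sa} made this parallel explicit for linear-fractional processes, where transience amounts to the absence of a Malthusian parameter. He obtained limit theorems in the positively recurrent case and postponed the other two cases.

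This paper is about processes which are both supercritical and transient. Linear-fractional formulas cannot serve as a guide here, since the expression for $R$ in \cite{Sa} gives $R\ge1$ for every transient linear-fractional process. Laws of large numbers beyond positive recurrence are known in situations where the mean is the correct norming \cite{JS}. The closest earlier work on the opposite situation is by Dereich, Mailler and M\"orters \cite{DMM}. They studied reinforced branching processes, which include stochastic house-of-cards models and the Bianconi-Barab\'asi tree \cite{BB}. In the condensation phase, where there is no Malthusian parameter, they found the exponential growth rate and the behaviour of the largest family. They pointed out that the precise asymptotics of the population is unknown.

We determine this asymptotics for a general class of processes. To see the form of the answer, write $\log_j$ and $\exp_j$ for the $j$-fold iterates of $\log$ and $\exp$, and put $\log^*t=\min\{j\ge0:\log_jt\le1\}$. For the continuous time Bianconi-Barab\'asi tree with fitness density $3(1-y)^2$, the number of vertices at time $t$ is
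\[
e^t\,t^{-3}\prod_{j=1}^{\log^*t-1}k(\log_jt)\cdot\big(\Phi(t)+o_\Pb(1)\big),\qquad k(z)=\tfrac23z^{-2}\ \text{ for }z\ge2 .
\]
Here $o_\Pb(1)$ tends to zero in probability, and $\Phi$ is a positive random function with $\Phi(e^t)=\Phi(t)$. The laws of $\Phi(t)$ are not all equal up to scale, so the Seneta-Heyde theorem fails.

Informally, the mean at time $t$ is due to lives so rare that the first of them starts at a time of order $\log t$. The population at time $t$ is therefore proportional to the discounted number of births after that time. This number is governed in the same way by the births after a time of order $\log\log t$, and so on. The time scale $\log t$ was identified in \cite{DMM} as the birth time of the largest family. Our proofs also borrow the principle of one big jump for defective renewal equations \cite{CNW,AFK}, martingales indexed by the order of birth \cite{Ne}, truncation at exponentially growing levels \cite{AH}, and fractional moments as a test of degeneracy \cite{KP}.

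Section \ref{S2} introduces the processes and gives a representation of the population size, Theorem \ref{T1}. The main results, Theorems \ref{T2} and \ref{T3}, are stated in Section \ref{S3}. Section \ref{S4} contains examples, and Section \ref{S5} the proofs. We do not treat the null recurrent case, nor fertilities that fail the regularity conditions of Definition \ref{D1}.

\section{Transient processes and their CMJ description}\label{S2}

A CMJ-process is specified by a point process $\xi$ on $(0,\infty)$, which lists the ages of an individual at childbearing. We start from one individual and number the individuals in order of birth. The $n$-th one has birth time $\tau_n$ and life $\xi_n$. The lives are independent copies of $\xi$, and $\tau_n$ is determined by $\xi_1,\ldots,\xi_{n-1}$. Here $\tau_1=0$, and $\tau_n=\infty$ if fewer than $n$ individuals are ever born. Let $\mathcal S$ be the event that all $\tau_n$ are finite.

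The unit of time is chosen so that the relevant discount rate equals one. Put
\[
T=\int e^{-s}\xi(ds),\qquad F(ds)=e^{-s}\E\xi(ds),\qquad q=\E T .
\]
Fix a probability density $\psi$ on $[0,\infty)$ with $\psi(u)\le Ce^{-u}$, and let $\psi(u)=0$ for $u<0$. The discounted population size and the discounted fertility are
\[
X(t)=\sum_ne^{-\tau_n}\psi(t-\tau_n),\qquad \eta(t)=\int e^{-s}\psi(t-s)\xi(ds).
\]
We write $f(t)=\E\eta(t)$ and $K(t)=\int_t^\infty f(s)ds$. If $\psi(u)=e^{-u}$, then $e^tX(t)$ is the number of individuals born by time $t$.

Consider now a BGW-process $\mathbf Z^{(n)}=(Z_1^{(n)},Z_2^{(n)},\ldots)$ stemming from a particle of type 1. Assume that its mean matrix is irreducible with $0<R<1$. Let $N_n$ be the number of type 1 particles in generation $n\ge1$ having no ancestor of type 1 in generations $1,\ldots,n-1$. Put $\gamma=\log(1/R)$, $\xi=\sum_nN_n\delta_{\gamma n}$ and $\psi=\gamma^{-1}1_{[0,\gamma)}$. The type 1 particles form a CMJ-process with
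\begin{equation}\label{bgw}
X(t)=\gamma^{-1}R^nZ_1^{(n)},\qquad \eta(t)=\gamma^{-1}R^nN_n,\qquad n=\lfloor t/\gamma\rfloor\ge1 .
\end{equation}
Since $\sum_nR^n\E Z_1^{(n)}=\sum_{j\ge0}q^j$, the mean matrix is $R$-transient if and only if $q<1$.

\begin{definition}\label{D1}
The process is called regularly transient if
\begin{description}
\item[(A)] $q<1$, the function $f$ is regularly varying at infinity with index $-a<-1$, and $\E T^p<\infty$ for some $p\in(1,2]$;
\item[(B)] $\E|\eta(t+u)-\eta(t)|\le Cf(t)/t$ for all $u\in[0,1]$ and all large $t$.
\end{description}
\end{definition}

Under (A), the integral $\int e^{-\alpha s}\E\xi(ds)$ is less than one for $\alpha\ge1$ and infinite for $\alpha<1$. Thus there is no Malthusian parameter, and $\Pb(\mathcal S)>0$. Condition (A) is a supercritical counterpart of the transient case of Example 1 in \cite{Sa}. Condition (B) says that the discounted fertility changes on the time scale of the age itself. Throughout, $\sigma=a-1$, so that $K(t)\sim tf(t)/\sigma$.

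\begin{theorem}\label{T1}
Consider a regularly transient process and put $\Sigma(t)=\sum_ne^{-\tau_n}\eta_n(t)$. There is $c>0$ such that
\begin{equation}\label{rep}
\E\Big|X(t)-\frac{\Sigma(t)}{1-q}\Big|=O(f(t)t^{-c}).
\end{equation}
In particular, $\E X(t)\sim(1-q)^{-2}f(t)$. Moreover,
\begin{description}
\item[(i)] $X(t)/f(t)$ converges in $L^1$ if and only if $\eta(t)/f(t)$ converges in $L^1$; if the latter limit is $\chi$, the former is $(1-q)^{-1}\sum_ne^{-\tau_n}\chi_n$;
\item[(ii)] $X(t)/f(t)\to0$ in probability if and only if $\eta(t)/f(t)\to0$ in probability.
\end{description}
\end{theorem}

\section{Growth in the degenerate case}\label{S3}

We turn to case (ii), assuming that the convergence has a polynomial rate:
\begin{description}
\item[(C)] $\E\sqrt{\eta(t)/f(t)}\le t^{-\theta}$ for some $\theta\in(0,1]$ and all large $t$.
\end{description}
Slower rates are not considered here.

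\begin{definition}\label{D2}
Let $Q_t$ be the non-increasing function on $(0,1)$ which, under Lebesgue measure, has the law of $\eta(t)/f(t)$. The rarity distribution at age $t$ is
\[
\kappa_t(s)=\int_{e^{-s}}^1Q_t(u)du,\quad s\ge0,\qquad \kappa_t(s)=0,\quad s<0.
\]
\end{definition}

Thus $\kappa_t(s)$ is the share of the mean fertility that remains when the most fertile fraction $e^{-s}$ of all lives is discarded. Since $Q_t(u)\le1/u$, we have
\begin{equation}\label{kap}
\kappa_t(s)\le e^{s/2}\,\E\sqrt{\eta(t)/f(t)},\qquad 1-\kappa_t(s)\le e^{-s(1-1/p)}\|\eta(t)/f(t)\|_p ,
\end{equation}
the second bound being H\"older's inequality. As $\eta\le CT$, there is a constant $C_0\ge1$ such that for large $t$
\begin{equation}\label{kap2}
\kappa_t(\theta\log t)\le t^{-\theta/2},\qquad \kappa_t(C_0\log t)\ge1-1/t .
\end{equation}
Fix a large $t_0$. Define a deterministic function $x$ by $x(t)=1$ for $t<t_0$ and, recursively,
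\begin{equation}\label{x}
x(t)=\frac{f(t)}{1-q}\int_{I(t)}\kappa_t(s)x(s)ds,\qquad I(t)=[\theta\log t,(\log t)^2],\qquad t\ge t_0 .
\end{equation}

\begin{theorem}\label{T2}
Consider a regularly transient process satisfying {\rm(C)}.
\begin{description}
\item[(i)] As $t\to\infty$,
\[
x(t)=f(t)\prod_{j=1}^{\log^*t-1}K(\log_jt)\cdot e^{O(\log^*t)} .
\]
\item[(ii)] On survival, $X(t)$ is of the exact order $x(t)$:
\[
\lim_{z\to\infty}\limsup_{t\to\infty}\Big(\Pb\big(X(t)>zx(t)\big)+\Pb\big(X(t)<x(t)/z,\ \mathcal S\big)\Big)=0 .
\]
\item[(iii)] There is no positive deterministic function $\tilde x$ for which $X(t)/\tilde x(t)$ converges in distribution to a finite random variable that is not almost surely zero. This remains true if $t$ is restricted to an arithmetic progression.
\end{description}
\end{theorem}

The answer becomes fully explicit if the rarity distribution stabilizes on the scale $\log t$:
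\begin{description}
\item[(D)] $\int_0^\infty|\kappa_t(\lambda\log t)-\Pb(\Lambda\le\lambda)|d\lambda=O(1/\log_2t)$ for some random variable $\Lambda\ge0$.
\end{description}
By \eqref{kap2}, we then have $\theta\le\Lambda\le C_0$. Let $k$ be any positive locally Lipschitz function on $[0,\infty)$ such that $k=1$ on $[0,1]$, $zk'(z)/k(z)$ is bounded, and
\begin{equation}\label{k}
k(z)=\frac{\E K(\Lambda z)}{1-q}\big(1+O(1/\log z)\big),\qquad z\to\infty .
\end{equation}
For instance, one can take $k(z)=\E K(\Lambda z)/(1-q)$ for $z\ge2$.

\begin{theorem}\label{T3}
Consider a regularly transient process satisfying {\rm(C)} and {\rm(D)}, and put
\[
x_*(t)=f(t)\prod_{j=1}^{\log^*t-1}k(\log_jt).
\]
\begin{description}
\item[(i)] For each $t>0$ the finite limit $\Phi(t)=\lim_{l\to\infty}X(\exp_lt)/x_*(\exp_lt)$ exists almost surely. It satisfies $\Phi(e^t)=\Phi(t)$, and
\[
X(t)=x_*(t)\big(\Phi(t)+o_\Pb(1)\big),\qquad t\to\infty.
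\]
\item[(ii)] For each $t$, we have $\{\Phi(t)>0\}=\mathcal S$ almost surely. The laws of $\Phi(t)$, $t>0$, are not all equal up to scale.
\item[(iii)] For each $t$, almost surely, $\Phi(t)=\sum_je^{-\tau_j}\Phi_j(t)$. Here the sum is over the daughters of the ancestor, and $\Phi_j$ is the limit for the population founded by $j$.
\end{description}
\end{theorem}

Part (iii) says that every $\Phi(t)$ is a fixed point of the same smoothing transform. For non-lattice weights with a Malthusian parameter, and under mild further conditions, non-negative fixed points are unique up to scale \cite{ABM}. By (ii), this uniqueness fails in our setting.

\section{House-of-cards examples}\label{S4}

\begin{proposition}\label{P}
Let $q<1$. Suppose that there are independent random variables $\chi$ and $D$ such that $\chi$ is exponential with mean $b$, $D$ is positive and bounded, $\Pb(D\le z)$ is regularly varying at zero with index $a>1$, and
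\begin{equation}\label{hc}
\E\big((\eta(t)-\chi e^{-tD})^2\,\big|\,D\big)^{1/2}\le C(De^{-tD}+e^{-t/2}),\qquad t\ge0.
\end{equation}
Then {\rm(A)}, {\rm(B)} and {\rm(C)} hold, and $f(t)\sim b\,\E e^{-tD}$. If also $\Pb(D\le z)=c_0z^a(1+O(z^\varepsilon))$ for some $\varepsilon>0$, then {\rm(D)} holds with $\Lambda=a$, and one can take
\begin{equation}\label{kex}
k(z)=\frac{bc_0\Gamma(a+1)}{(a-1)(1-q)}\,(az)^{1-a},\qquad z\ge2 .
\end{equation}
\end{proposition}

\noindent{\bf Example 1.} In the reinforced branching process of \cite{DMM}, an individual with fitness $y\in(0,1)$ produces copies of itself at rate $y$ and mutants at rate $by$. The two events may occur together. Each mutant founds a new family with an independent fitness $1-D$. In the notation of \cite{DMM}, $b=\beta/\gamma$ and our time is $\gamma$ times theirs. The families form a CMJ-process. With $\psi(u)=e^{-u}$ we have
\[
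\eta(t)=e^{-t}\Pi((1-D)t),\qquad q=b\,\E\frac{1-D}{D},
\]
where $\Pi$ is a counting process with compensator $b\int_0^uH(s)ds$, $H$ is a Yule process of rate one, and $(H,\Pi)$ is independent of $D$. The inequality $q<1$ defines the condensation phase in \cite{DMM}, where the same regular variation is assumed as in Proposition \ref{P}.

The limit $\omega=\lim e^{-s}H(s)$ is standard exponential, and $\|H(s)-\omega e^s\|_2=e^{s/2}$. The compensated process $\Pi$ has variance $b(e^u-1)$ at time $u$. Hence $\|\Pi(u)-b\omega e^u\|_2\le Ce^{u/2}$, which gives \eqref{hc} with $\chi=b\omega$.

The number of families is $e^tX(t)$. By the law of large numbers, the ratio of the number of individuals $Z(t)$ to the number of families tends to $1+1/b$ almost surely. So Theorem \ref{T2} describes $e^{-t}Z(t)$ throughout the regularly varying condensation phase. For power tails, Theorem \ref{T3} gives
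\[
Z(t)=(1+b)c_0\Gamma(a+1)\,e^t\,t^{-a}\prod_{j=1}^{\log^*t-1}k(\log_jt)\cdot\big(\Phi(t)+o_\Pb(1)\big)
\]
with $k$ as in \eqref{kex}. The formula in the Introduction is the case $b=c_0=1$, $a=3$, $q=1/2$, with a constant absorbed in $\Phi$.

\medskip\noindent{\bf Example 2.} Let a particle of type 1 have a single daughter, whose type is $i\ge2$ with probability $g_i$ proportional to $i^{-a-1}$. Let a particle of type $i\ge2$ have a geometric number of type $i$ daughters, supported on $\{1,2,\ldots\}$ and with mean $2e^{-1/i}$. Independently, it has one daughter of type 1 with probability $b_0$. The mean matrix is irreducible and aperiodic. The series $\sum_ns^n\E N_n$ has radius of convergence $1/2$, and its value there is
\[
q=\frac{b_0}4\sum_{i\ge2}\frac{g_i}{1-e^{-1/i}} .
\]
For small $b_0$ we have $q<1$, so the process is supercritical and transient with $R=1/2$.

The clone founded by the ancestor's daughter is a linear-fractional BGW-process with a standard exponential martingale limit $\omega$. Given her type $i$, we have $\|N_n-b_0\omega(2e^{-1/i})^{n-2}\|_2\le C2^{n/2}$. This gives \eqref{hc} with $\gamma=\log2$, $D=1/(\gamma i)$ and $\chi=b_0\omega/(4\gamma)$. By \eqref{bgw}, Theorems \ref{T2} and \ref{T3} apply to $Z_1^{(n)}$. In particular, $Z_1^{(n)}$ has no Seneta-Heyde norming, although the offspring numbers have uniformly bounded exponential moments.

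\section{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and Proposition \ref{P}}\label{S5}

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $O_1(r)$ for a random variable whose expected modulus is $O(r)$. Standard properties of regularly varying functions \cite{BGT} are used freely. In particular, $\bar f(t)=\sup_{s\ge t}f(s)$ is positive and non-increasing, and $\bar f\sim f$.

\subsection{Renewal theory argument}

Put $B=\sum_ne^{-\tau_n}\delta_{\tau_n}$. Its mean $V=\E B=\sum_{j\ge0}F^{*j}$ has total mass $1/(1-q)$. Since $\tau_n$ depends only on earlier lives,
\[
\E\sum_ne^{-\tau_n}g(\tau_n,\xi_n)=\int\E g(s,\xi)V(ds),\qquad g\ge0,
\]
and centering the summands turns them into martingale differences $d_n$. For these, Burkholder's inequality gives
\begin{equation}\label{bu}
\E\Big|\sum d_n\Big|^p\le C\sum\E|d_n|^p .
\end{equation}
For example, the total mass $|B|$ satisfies $(1-q)|B|=1+\sum_ne^{-\tau_n}(T_n-q)$, and so it belongs to $L^p$. As $X(t)\le C|B|$, we obtain $\sup_t\|X(t)\|_p<\infty$.

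\begin{lemma}\label{L1}
Under {\rm(A)}, $F[t,t+1]+V[t,t+1]+\E X(t)\le C\bar f(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $\bar X=\E X$ and choose $h$ with $\int_0^h\psi\ge1/2$. Since $f=F*\psi$ and $\bar X=V*\psi$,
\[
F[t,t+1]\le2\int_t^{t+1+h}f,\qquad V[t,t+1]\le2\int_t^{t+1+h}\bar X .
\]
This proves the bound for $F$ and reduces the bound for $V$ to that for $\bar X$.

The function $\bar X$ is bounded and satisfies $\bar X=\psi+F*\bar X$. Fix $\varepsilon>0$ and $q'$ with $q(1-\varepsilon)^{-a}<q'<1$. For large $t$, the part of $(F*\bar X)(t)$ coming from $[0,\varepsilon t]$ is at most $q'\bar f(t)\sup_{r\le t}\bar X(r)/\bar f(r)$. The remaining part equals
\[
\int V(dr)\int_{s>\varepsilon t}\psi(t-r-s)F(ds)\le C\bar f(\varepsilon t)\le C\bar f(t).
\]
Hence $\sup_{r\le t}\bar X/\bar f\le C+q'\sup_{r\le t}\bar X/\bar f$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

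Condition (B) implies that for large $t$ and $t\le t'\le2t$
\begin{equation}\label{lip}
\E|\eta(t')-\eta(t)|\le Cf(t)\,\frac{t'-t+1}t .
\end{equation}
Put $r=\sqrt t$. By Lemma \ref{L1}, $F(r,\infty)+V(r,\infty)=O(t^{-c})$. Every individual except the ancestor is somebody's daughter, so
\[
X(t)=\psi(t)+\sum_ne^{-\tau_n}\eta_n(t-\tau_n).
\]
By \eqref{lip}, the terms with $\tau_n\le r$ sum to $\Sigma(t)+O_1(f(t)t^{-c})$. To the terms with $\tau_n>r$ we apply \eqref{bu}, using $\eta\le CT$ and $\E\sum_{\tau_n>r}e^{-p\tau_n}\le Ce^{-(p-1)r}$. Up to $O_1(e^{-cr})$, their sum is
\[
\int_{s>r}f(t-s)B(ds)=\int F(du)\int_{s>r}\psi(t-u-s)B(ds).
\]
For $u\le r$ the inner integral is $X(t-u)+O_1(e^{2r-t})$. The part with $u>r$ has mean
\[
\iint_{u>r,\,s>r}\psi(t-u-s)F(du)V(ds)\le C\bar f(t/3)\big(V(r,\infty)+F(r,\infty)\big)+Ce^{-t/3}.
\]
To see this, consider separately $u>t/3$, $s>t/3$ and $u,s\le t/3$, and use Lemma \ref{L1}. We have shown that
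\[
X(t)=\Sigma(t)+\int_{[0,r]}X(t-u)F(du)+O_1(f(t)t^{-c}).
\]
By \eqref{lip}, the same relation holds with $\Sigma/(1-q)$ in place of $X$.

Let $d(t)=\sup_{s\ge t}\E|X(s)-\Sigma(s)/(1-q)|/\bar f(s)$, which is bounded by Lemma \ref{L1}. Subtracting the two relations, we find $q'<1$ such that $d(t)\le q'd(t-\sqrt t)+Ct^{-c}$ for large $t$. We iterate this inequality $\lfloor\sqrt t/2\rfloor$ times, during which the argument stays above $t/2$. The result is $d(t)=O(t^{-c})$, that is, \eqref{rep}.

It remains to prove (i) and (ii) with $\Sigma$ in place of $X$. The terms of $\Sigma(t)/f(t)$ with $n>N$ have total mean $\E\sum_{n>N}e^{-\tau_n}$. This does not depend on $t$ and vanishes as $N\to\infty$, which gives both ``if'' parts. The converses follow from $\E(\Sigma(t)|\xi_1)=\eta_1(t)+f(t)T_1/(1-q)$ and from $\Sigma(t)\ge\eta_1(t)$, respectively. \qed

\subsection{Renormalization}

From now on (A), (B) and (C) are assumed. Put $y=x/f$ on $[t_0,\infty)$, and define
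\[
J(v)=\prod_{j=1}^{\log^*v-1}K(\log_jv),\qquad W(v)=[\theta v/2,\,v^3].
\]

\begin{lemma}\label{L2}
For large $v$ and all $t\in W(v)$, we have $I(t)\subset W(\log v)$ and, uniformly in such $t$,
\[
y(t)=J(v)e^{O(\log^*v)}=(\log v)^{-\sigma+o(1)} .
\]
\end{lemma}

\begin{proof}
Choose a large $v_0$ with $\theta\log v_0\ge2t_0$. For $v\ge v_0$ and $t\in W(v)$,
\[
[3C_0\log v,\,(\log v)^2/2]\subset I(t)\subset W(\log v).
\]
By \eqref{kap2}, $\kappa_t\ge1/2$ on the first interval. Therefore $\int_{I(t)}\kappa_tf$ lies between two constant multiples of $K(\log v)$. Now \eqref{x} gives
\[
cK(\log v)\inf_{W(\log v)}y\le y(t)\le CK(\log v)\sup_{W(\log v)}y .
\]
We iterate until the argument falls below $v_0$, which takes $\log^*v+O(1)$ steps. The last interval lies in $[t_0,v_0^3]$, where $y$ is bounded away from zero and infinity. This proves the first equality. The second holds because the factors of $J(v)$ with $j\ge2$ contribute $\exp\{O(\log^*v\cdot\log_3v)\}$.
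\end{proof}

Put $Y=X/x$ and $Y^\circ=\Sigma/((1-q)x)$. By \eqref{rep} and Lemma \ref{L2},
\begin{equation}\label{circ}
\E|Y(t)-Y^\circ(t)|=O(t^{-c}).
\end{equation}
For $t\ge t_0$, let $P(t,ds)$ be the probability measure on $I(t)$ with density proportional to $\kappa_t(s)x(s)$. By \eqref{x},
\[
PY(t):=\int Y(s)P(t,ds)=\frac{f(t)}{(1-q)x(t)}\int_{I(t)}\kappa_t(s)X(s)ds .
\]
The next lemma is the key step. It says that $X$ satisfies equation \eqref{x} up to a small error.

\begin{lemma}\label{L3}
There are events $\G_u$, increasing in $u$, such that for large $u$ and all $t\ge u$
\[
\Pb(\G_u^{\rm c})\le Ce^{-(\log_2u)^2/2},\qquad \E\big(|Y(t)-PY(t)|;\G_u\big)\le C(\log t)^{-c}.
\]
\end{lemma}

\begin{proof}
Write $\zeta(t)=\eta(t)/f(t)$ and $t_i=\exp(i^{1/(a+1)})$. Then $t_{i+1}/t_i-1=O((\log t_i)^{-a})$. Monotone rearrangement is a contraction in $L^1$, so \eqref{lip} gives, for $t_i\le t<t_{i+1}$,
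\begin{equation}\label{mesh}
\sup_s|\kappa_t(s)-\kappa_{t_i}(s)|\le\E|\zeta(t)-\zeta(t_i)|\le C(\log t)^{-a}.
\end{equation}

First take $t=t_i$ and put $w=(\log_2t)^2$. After attaching an independent uniform variable to each life, we can write $\zeta_n(t)=Q_t(e^{-E_n})$. Here $E_n$ is standard exponential and is a function of the $n$-th life. Note that $\zeta_n(t)\le e^{E_n}$ and $\E(\zeta_n(t);E_n\le s)=\kappa_t(s)$. The event
\[
\mathcal B_i=\{E_n>\tau_n+w\text{ for some }n\}
\]
has probability at most $\E\sum_ne^{-\tau_n-w}=e^{-w}/(1-q)$. Outside it,
\[
\frac{\Sigma(t)}{f(t)}=\sum_ne^{-\tau_n}\zeta_n(t)1_{\{E_n\le\tau_n-w\}}+\sum_ne^{-\tau_n}\zeta_n(t)1_{\{\tau_n-w<E_n\le\tau_n+w\}} .
\]
Given the earlier lives, the $n$-th term of the first sum has mean $e^{-\tau_n}\kappa_t(\tau_n-w)$ and second moment at most $e^{-\tau_n-w}$. Hence the first sum equals
\[
\int\kappa_t(s-w)B(ds)+O_1(e^{-w/2}).
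\]
By Lemma \ref{L1} and \eqref{kap2}, the mean of the second sum is
\begin{equation}\label{win}
\begin{split}
\int\big(\kappa_t(s+w)-\kappa_t(s-w)\big)V(ds)&=\int V[z-w,z+w)\,d\kappa_t(z)\\
&\le Cw\bar f(\log t)+Ct^{-\theta/2}.
\end{split}
\end{equation}
Next, the integral $\int_0^\infty\kappa_tX=\int B(ds)\int\kappa_t(s+z)\psi(z)dz$ lies between
\[
\int\kappa_t(s-w)B(ds)\qquad\text{and}\qquad\int\kappa_t(s+w)B(ds)+Ce^{-w}|B| .
\]
The mean difference between these bounds is controlled by \eqref{win}. Altogether,
\begin{equation}\label{lln}
\E\Big(\Big|\frac{\Sigma(t)}{f(t)}-\int_0^\infty\kappa_tX\Big|;\mathcal B_i^{\rm c}\Big)\le(\log t)^{-a+o(1)} .
\end{equation}
By \eqref{mesh} and $\int_0^\infty X=|B|$, this extends to all $t\in[t_i,t_{i+1})$.

By \eqref{kap2} and Lemma \ref{L1}, restricting the integral in \eqref{lln} to $I(t)$ changes it by a variable with mean at most
\[
Ct^{-\theta/2}+CK((\log t)^2)=(\log t)^{-2\sigma+o(1)}.
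\]
Now divide by $(1-q)y(t)=(\log t)^{-\sigma+o(1)}$ and use \eqref{circ}. As $a>\sigma$ and $2\sigma>\sigma$, we get the required estimate on $\mathcal B_i^{\rm c}$.

Finally, let $\G_u$ be the intersection of the events $\mathcal B_i^{\rm c}$ with $t_{i+1}>u$. Since $\Pb(\mathcal B_i)\le C\exp\{-(\log i)^2/(a+1)^2\}$, summation over $i$ gives the bound on $\Pb(\G_u^{\rm c})$.
\end{proof}

Let $v$ be large, $l\ge0$ and $t\in W(\exp_lv)$. By Lemma \ref{L2}, the measure $P^j(t,\cdot)$ is carried by $W(\exp_{l-j}v)$ for $j\le l$. The measure $\nu_{t,v}=P^{l+1}(t,\cdot)$ is carried by $W(\log v)$. Apply Lemma \ref{L3} to each term of
\[
Y-P^{l+1}Y=\sum_{j=0}^lP^j(Y-PY).
\]
The bounds $C(\log\exp_{l-j}v)^{-c}$ have a sum of the order of the largest one. With $\G(v)=\G_{\theta v/2}$ we obtain, uniformly in $l$ and $t$,
\begin{equation}\label{it}
\E\Big(\Big|Y(t)-\int Yd\nu_{t,v}\Big|;\G(v)\Big)\le C(\log v)^{-c},\qquad \Pb(\G(v)^{\rm c})\le Ce^{-(\log_2v)^2/3}.
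\end{equation}
By \eqref{circ}, the same holds for $Y^\circ$.

Let $Y^{(N)}$ be the average of $N$ independent copies of $Y$, and fix $C_1>(3a+1)p/(p-1)$.

\begin{lemma}\label{L4}
For every $\varepsilon>0$, as $v\to\infty$,
\[
\Pb\big((\log_2v)^{\sigma-\varepsilon}\le Y^{(N)}(t)\le(\log_2v)^{\sigma+\varepsilon}\big)\to1 ,
\]
uniformly over $t\in\bigcup_{l\ge0}W(\exp_lv)$ and $(\log v)^{C_1}\le N\le e^{(\log_2v)^2/4}$.
\end{lemma}

\begin{proof}
By the upper bound on $N$, with probability tending to one the event $\G(v)$ occurs for all $N$ copies. So \eqref{it} gives $Y^{(N)}(t)=\int Y^{(N)}d\nu_{t,v}+o_\Pb(1)$.

For $s\in W(\log v)$ we have $x(s)\ge(\log v)^{-3a-1}$. By \eqref{bu} and $\sup_s\|X(s)\|_p<\infty$,
\[
\E|Y^{(N)}(s)-\E Y(s)|\le CN^{-(1-1/p)}(\log v)^{3a+1}\to0 .
\]
It remains to note that $\E Y(s)\sim(1-q)^{-2}/y(s)=(\log_2v)^{\sigma+o(1)}$ uniformly on $W(\log v)$, by Theorem \ref{T1} and Lemma \ref{L2}.
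\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Part (i) is Lemma \ref{L2} with $v=t$.

(ii) Fix a large $v_1$. Every $t\ge v_1$ can be written as $\exp_lv$ with $v_1\le v<e^{v_1}$. Then $W(\log v)\subset[0,v_1^3]$, and $\E Y$ is bounded on this interval. Since $v_1$ can be taken arbitrarily large, \eqref{it} shows that
\begin{equation}\label{bd}
\sup_{t\ge t_0}\E(Y(t);\G_u)<\infty\qquad\text{for every large }u .
\end{equation}
As $\Pb(\G_u)\to1$, the upper bound in (ii) follows.

For the lower bound, take $\delta>0$ and put $N_0=\lceil v_1^{C_1}\rceil$. Apply Lemma \ref{L4} with $N=\lceil(\log v)^{C_1}\rceil\le N_0$, and then \eqref{circ}. If $v_1$ is large enough, then for all large $t$ the sum of $N_0$ independent copies of $Y^\circ(t)$ exceeds one with probability at least $1-\delta$.

The number of daughters of an individual has infinite mean, so it is at least $N_0$ with positive probability. Hence, almost surely on $\mathcal S$, some genealogical generation has at least $N_0$ members. Take the first such generation and its $N_0$ earliest members, and let $\tau^*<\infty$ be the last of their birth times. Given the lives in the preceding generations, these members found independent copies of the process. By the definition of $\Sigma$,
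\[
Y^\circ(t)\ge e^{-\tau^*}\big(Y_1^\circ(t)+\cdots+Y_{N_0}^\circ(t)\big),
\]
where the $Y_i^\circ$ belong to these copies. Thus $\limsup_t\Pb(Y^\circ(t)<1/z,\,\mathcal S)\le\delta+\Pb(\log z<\tau^*<\infty)$. Let $z\to\infty$ and then $\delta\to0$, and use \eqref{circ}.

(iii) Suppose that $X(t)/\tilde x(t)$ converges in distribution, along an arithmetic progression, to a finite $U$ with $\Pb(U>0)>0$. By (ii), there is $C_2$ with $1/C_2\le\tilde x(t)/x(t)\le C_2$ for all large $t$ in the progression. For every $N$, the variable $Y^{(N)}(t)x(t)/\tilde x(t)$ converges in distribution to the average $U^{(N)}$ of $N$ independent copies of $U$.

Take a large $v$, define $v'$ by $\log_2v'=(\log_2v)^{2/3}$, and put $N=\lceil(\log v)^{C_1}\rceil$. This $N$ is admissible in Lemma \ref{L4} for both $v$ and $v'$. Let $t\to\infty$ in the progression, first through the intervals $W(\exp_lv)$ and then through the intervals $W(\exp_lv')$. Lemma \ref{L4} and the portmanteau theorem yield
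\[
\Pb\big(U^{(N)}\ge C_2^{-1}(\log_2v)^{0.9\sigma}\big)\ge\tfrac34,\qquad \Pb\big(U^{(N)}\le C_2(\log_2v)^{0.8\sigma}\big)\ge\tfrac34 .
\]
For large $v$ these two events are disjoint, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}

Put $J_*=x_*/f$, so that $J_*(t)=k(\log t)J_*(\log t)$ for large $t$. The function $J_*$ is locally Lipschitz, and almost everywhere
\[
\Big|\frac{tJ_*'(t)}{J_*(t)}\Big|\le\sum_{j=1}^{\log^*t-1}\frac C{\log_1t\cdots\log_jt}\le\frac C{\log t}.
\]
Consequently, for large $\ell$ and $s\in W(\ell)$,
\begin{equation}\label{J}
J_*(s)/J_*(\ell)=1+O\big(|\log(s/\ell)|/\log\ell\big).
\end{equation}
With $\ell=\log t$, introduce the measures
\[
P_*(t,ds)=\frac{\kappa_t(s)f(s)J_*(s)1_{I(t)}(s)}{(1-q)k(\ell)J_*(\ell)}\,ds,\qquad \pi_\ell(ds)=\frac{\Pb(\Lambda\ell\le s)f(s)}{\E K(\Lambda\ell)}\,ds .
\]
Here $\pi_\ell$ is a probability measure on $[\theta\ell,\infty)$, and $\E K(\Lambda\ell)$ is of order $K(\ell)$. By Potter's bounds,
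\begin{equation}\label{pot}
\int_{\theta\ell}^\infty|\log(s/\ell)|f(s)ds\le CK(\ell).
\end{equation}
We claim that, in total variation,
\begin{equation}\label{tv}
\|P_*(t,\cdot)-\pi_\ell\|\le C/\log\ell,\qquad \|\pi_\ell-\pi_{\ell'}\|\le C|\log(\ell'/\ell)| ,
\end{equation}
for large $\ell$ and $\ell'$. To get the first bound, we make four changes in $P_*$, each costing $O(1/\log\ell)$:
\begin{itemize}
\item replace $(1-q)k(\ell)$ by $\E K(\Lambda\ell)$, using \eqref{k};
\item replace $J_*(s)/J_*(\ell)$ by one, using \eqref{J} and \eqref{pot};
\item replace $\kappa_t(s)$ by $\Pb(\Lambda\ell\le s)$, using (D) and $\ell\bar f(\theta\ell)\le CK(\ell)$;
\item add the range $s>\ell^2$, using $K(\ell^2)/K(\ell)=O(\ell^{-\sigma/2})$.
\end{itemize}
The second bound follows from $\E K(\Lambda\ell)-\E K(\Lambda\ell')\le CK(\ell)(\ell'/\ell-1)$ for $\ell\le\ell'\le2\ell$.

Equation \eqref{x} says that $x/x_*=P_*(x/x_*)$. By \eqref{tv}, the measure $P_*(t,\cdot)$ has mass $1+O(1/\log_2t)$. We iterate over the intervals $W(v)$ as in Lemma \ref{L2}. The errors are now summable, so $x/x_*$ is bounded away from zero and infinity on $[t_0,\infty)$. In particular, Theorem \ref{T2}(ii) and \eqref{bd} hold for $Y_*=X/x_*$.

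(i) Fix a large $u$, and write $O_u(r)$ for a variable whose modulus has expectation $O(r)$ on $\G_u$. Multiplying the estimate of Lemma \ref{L3} by $x(t)/x_*(t)$ gives $Y_*(t)=P_*Y_*(t)+O_u((\log t)^{-c})$. By \eqref{bd} and \eqref{tv},
\begin{equation}\label{pi}
Y_*(t)=\int Y_*\,d\pi_{\log t}+O_u(1/\log_2t).
\end{equation}
Apply \eqref{pi} at the times $\ell$ and $s\ge\theta\ell$, and use \eqref{bd} and the second bound in \eqref{tv}. This gives
\[
Y_*(s)-Y_*(\ell)=O_u\Big(\frac1{\log_2\ell}+\frac{|\log(s/\ell)|}{\log\ell}\Big).
\]
Integrate against $\pi_\ell(ds)$ with $\ell=\log t$. By \eqref{pot} and \eqref{pi},
\[
Y_*(t)-Y_*(\log t)=O_u(1/\log_3t).
\]
These errors are summable along the sequence $\exp_lt$. Hence $Y_*(\exp_lt)$ converges almost surely on $\G_u$, and $Y_*(t)-\Phi(t)=O_u(1/\log_3t)$. Since $\Pb(\G_u)\to1$, part (i) follows.

(ii) Outside $\mathcal S$, $X(t)$ decays exponentially, so $\Phi(t)=0$. By Theorem \ref{T2}(ii), $\sup_t\Pb(\Phi(t)<1/z,\,\mathcal S)\to0$ as $z\to\infty$. This proves the first claim. Suppose that $\Phi(t)$ has the law of $\varphi(t)U$ for all $t$, with constants $\varphi(t)>0$. The last bound then gives $\inf_t\varphi(t)>0$. By (i), $X(t)/(\varphi(t)x_*(t))$ converges in distribution to $U$, contrary to Theorem \ref{T2}(iii).

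(iii) Let $j$ run over the daughters of the ancestor, and let $Y_j^\circ$ belong to the population founded by $j$. By the definition of $\Sigma$, for any $s$,
\begin{equation}\label{de}
\Delta(r):=Y^\circ(r)-\sum_{\tau_j\le s}e^{-\tau_j}Y_j^\circ(r)=\frac{\eta_1(r)}{(1-q)x(r)}+\sum_{\tau_j>s}e^{-\tau_j}Y_j^\circ(r).
\end{equation}
Let $v\to\infty$ through the sequence $\exp_mt$, $m\ge1$, and put $s=(\log_2v)^2/5$. The mean number of daughters with $\tau_j\le s$ is at most $e^s$. So, with probability tending to one, $\G(v)$ occurs for the whole population and for the populations of all these daughters. Since $\E\sum_je^{-\tau_j}=q$, estimate \eqref{it} shows that, uniformly in $l$,
\[
\Delta(\exp_lv)=\int\Delta\,d\nu_{\exp_lv,v}+o_\Pb(1).
\]

Now let $r\in W(\log v)$. The last sum in \eqref{de} has mean at most
\[
CF(s,\infty)/y(r)=(\log_2v)^{-2\sigma+\sigma+o(1)}\to0 .
\]
For the remaining term, take $u=\frac\theta2\log v$ and $t_i\le r<t_{i+1}$. On $\G_u$ we have $E_1\le(\log_2t_i)^2$, in the notation of Lemma \ref{L3}. By \eqref{mesh} and \eqref{kap2},
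\[
\E\Big(\frac{\eta_1(r)}{x(r)};\G_u\Big)\le\frac{\kappa_{t_i}((\log_2t_i)^2)+C(\log r)^{-a}}{y(r)}\to0 .
\]
Both estimates are uniform in $r$. Therefore $\Delta(\exp_lv)\to0$ in probability, uniformly in $l$. Multiply by the bounded factor $x/x_*$ and let $l\to\infty$, using (i) and \eqref{circ}. We find that $\Phi(t)-\sum_{\tau_j\le s}e^{-\tau_j}\Phi_j(t)\to0$ in probability as $v\to\infty$. This proves (iii). \qed

\subsection{Proof of Proposition \ref{P}}

The function $G(t)=\E e^{-tD}$ is regularly varying with index $-a$, and
\[
\E(De^{-tD})\le CG(t/2)/t\le CG(t)/t .
\]
Hence \eqref{hc} gives $\E|\eta(t)-\chi e^{-tD}|\le CG(t)/t$. It follows that $f(t)=bG(t)(1+O(1/t))$ and that (B) holds.

From \eqref{hc} we also get
\[
\E(\eta(t)^2|D)^{1/2}\le C(e^{-tD}+e^{-t/2}).
\]
Since $T=\int_0^\infty\eta(t)dt$, Minkowski's inequality gives $\E(T^2|D)^{1/2}\le C/D$. Thus $\E T^p<\infty$ for $1<p<\min(a,2)$, and (A) holds. The same bound yields $\E\sqrt{\eta(t)}\le CG(t)$, which implies (C), and $\E\eta(t)^2\le CG(t)$.

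Insert the last two estimates in \eqref{kap}, with the exponent 2 in place of $p$. With $L=-\log G(t)$ we obtain
\[
\kappa_t(s)\le Ce^{(s-L)/2},\qquad 1-\kappa_t(s)\le Ce^{(L-s)/2},
\]
so that $\int_0^\infty|\kappa_t(s)-1_{\{s\ge L\}}|ds\le C$.

Under the additional assumption, $G(t)=c_0\Gamma(a+1)t^{-a}(1+O(t^{-\varepsilon}))$, and hence $L=a\log t+O(1)$. This gives (D) with $\Lambda=a$. Finally,
\[
K(z)=\frac{bc_0\Gamma(a+1)}{a-1}\,z^{1-a}(1+O(z^{-c})),
\]
so the function \eqref{kex} satisfies \eqref{k}. \qed

\begin{thebibliography}{99}
\bibitem{ABM} G. Alsmeyer, J.D. Biggins, M. Meiners, The functional equation of the smoothing transform, Ann. Probab. 40 (2012) 2069--2105.
\bibitem{AD} M. Andr\'e, J.-J. Duchamps, Sharp $L\log L$ condition for supercritical Galton-Watson processes with countable types, arXiv:2503.05575.
\bibitem{AFK} S. Asmussen, S. Foss, D. Korshunov, Asymptotics for sums of random variables with local subexponential behaviour, J. Theoret. Probab. 16 (2003) 489--518.
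\bibitem{AH} S. Asmussen, H. Hering, Strong limit theorems for general supercritical branching processes with applications to branching diffusions, Z. Wahrsch. Verw. Gebiete 36 (1976) 195--212.
\bibitem{BBC} V. Bansaye, T. Berah, B. Cloez, Strong law of large numbers and $L\log L$ condition for supercritical branching processes, arXiv:2503.03324.
\bibitem{BB} G. Bianconi, A.-L. Barab\'asi, Bose-Einstein condensation in complex networks, Phys. Rev. Lett. 86 (2001) 5632--5635.
\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels, Regular Variation, Cambridge University Press, 1987.
\bibitem{CNW} J. Chover, P. Ney, S. Wainger, Functions of probability measures, J. Analyse Math. 26 (1973) 255--302.
\bibitem{Co} H. Cohn, A martingale approach to supercritical (CMJ) branching processes, Ann. Probab. 13 (1985) 1179--1191.
\bibitem{DMM} S. Dereich, C. Mailler, P. M\"orters, Nonextensive condensation in reinforced branching processes, Ann. Appl. Probab. 27 (2017) 2539--2568.
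\bibitem{He} C.C. Heyde, Extension of a result of Seneta for the super-critical Galton-Watson process, Ann. Math. Statist. 41 (1970) 739--742.
\bibitem{Ho} F.M. Hoppe, Supercritical multitype branching processes, Ann. Probab. 4 (1976) 393--401.
\bibitem{JS} M. Jonckheere, S. Saglietti, On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity, arXiv:1711.05674.
\bibitem{KP} J.-P. Kahane, J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, Adv. Math. 22 (1976) 131--145.
\bibitem{KS} H. Kesten, B.P. Stigum, A limit theorem for multidimensional Galton-Watson processes, Ann. Math. Statist. 37 (1966) 1211--1223.
\bibitem{Moy} S.-T.C. Moy, Extensions of a limit theorem of Everett, Ulam and Harris on multitype branching processes to a branching process with countably many types, Ann. Math. Statist. 38 (1967) 992--999.
\bibitem{Ne} O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, Z. Wahrsch. Verw. Gebiete 57 (1981) 365--395.
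\bibitem{Sa} S. Sagitov, Linear-fractional branching processes with countably many types, Stochastic Process. Appl. 123 (2013) 2940--2956.
\bibitem{Se68} E. Seneta, On recent theorems concerning the supercritical Galton-Watson process, Ann. Math. Statist. 39 (1968) 2098--2102.
\bibitem{Se} E. Seneta, Non-negative Matrices and Markov Chains, 2nd ed., Springer, 1981.
\end{thebibliography}

\end{document}
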